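\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Linf}{L_{\infty\omega}}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\bigskip\refstepcounter{para}\noindent\thepara.\ }
\newenvironment{stmt}[1]{\textbf{#1 : }\itshape}{\par\smallskip}
\newenvironment{pf}{\par\smallskip\noindent\textbf{Proof : }}{\hfill$\square$\par\smallskip}

\begin{document}

\title{Galois theory for the localic isotropy group}
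\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Henry attached a localic isotropy group to every Grothendieck topos, and asked which of its subgroups are relative isotropy groups of geometric morphisms. We show that all of them are, once complements of subobjects have been adjoined to the topos sufficiently many times. This operation changes neither the points nor their automorphisms. The result is one half of a Galois correspondence, valid for every topos, between the closed Borel subgroups of the isotropy group and the classes of Borel objects generated from one object by sums and subobjects of power sets. For compact subgroups no complements are needed, and we obtain a Keel--Mori theorem for toposes. In general the number of steps is unbounded, and the subgroups that need none cannot be recognized from the localic group alone.
\end{abstract}

\tableofcontents

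\section{Introduction}

The isotropy group of a Grothendieck topos $\Tcal$ was introduced by J.~Funk, P.~Hofstra and B.~Steinberg in \cite{FHS}. In \cite{Henry}, S.~Henry refined it to a localic group $I_\Tcal$ in $\Tcal$, the automorphism group of the universal point. It acts on all the objects of $\Tcal$, and so relates subgroups to quotients in the manner of Galois theory. A subgroup $H$ determines the \emph{isotropy quotient} $\Tcal_H$, made of the objects on which $H$ acts trivially. A morphism $\Tcal\to\Ecal$ determines the \emph{relative isotropy group} $I_{\Tcal/\Ecal}$, made of the automorphisms that become trivial in $\Ecal$. The morphism is called \emph{completely anisotropic} when this group is trivial.

The main theorem of \cite{Henry} identifies the quotients by locally positive groups with the connected atomic morphisms. Three questions are raised there about the general case. Which subgroups are relative isotropy groups (\cite[3.4]{Henry})? Is the quotient by the whole of $I_\Tcal$ completely anisotropic (\cite[5.5]{Henry})? Is there a parallel theory for compact groups (footnote to \cite[5.5]{Henry})?

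\bigskip

The purpose of this paper is to prove a Galois correspondence with no hypothesis on the topos or on the subgroup. For a single structure there is no difficulty, since a closed normal group of automorphisms is the kernel of the action on its own orbits of tuples. Over a topos these orbits need not form an object. The relation ``$hx=y$ for some $h\in H$'' is a subobject when $H$ is locally positive. In general it is only analytic, and cannot be defined by any infinitary formula. The point of the proof is that a definable approximation of it is enough.

In section \ref{sec:borel} we consider the \emph{dissolutions} $D^\alpha\Tcal$, obtained by adjoining complements of subobjects $\alpha$ times. They have the same points as $\Tcal$, with the same automorphisms. We call their objects the \emph{Borel objects} of $\Tcal$.

Section \ref{sec:galois} contains the main result, theorem \ref{main}: \emph{the closed Borel subgroups of $I_\Tcal$ correspond bijectively to the classes of Borel objects generated from one object by sums and subobjects of power sets}. Every localic subgroup is a closed Borel subgroup. Hence, on a suitable dissolution, every subgroup of $I_\Tcal$ is a relative isotropy group (\ref{allsubgroups}). We also deduce a description of the completely anisotropic morphisms, and a positive answer to the second question up to dissolution (\ref{aniso}). For countable structures the theorem says that every invariant Borel family of closed groups of automorphisms is the kernel of an infinitary interpretation (\ref{countable}).

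Section \ref{sec:compact} answers the third question, with no dissolution. Compact subgroups correspond bijectively to hyperconnected separated quotients. A morphism with compact isotropy has a completely anisotropic ``coarse moduli topos'', whose formation commutes with all base changes. This is the analogue for toposes of the theorem of Keel and Mori \cite{KM}.

Finally, section \ref{sec:examples} shows why the general answer has to take this form. No fixed number of dissolutions suffices. Moreover, an automorphism of the localic group $I_\Tcal$ can send a relative isotropy group to a subgroup which is not one. So for $\Tcal$ left unchanged, the first question has no answer in terms of the localic group alone; in that form we only give sufficient conditions, namely compactness and local positivity.

\bigskip

Several ideas are borrowed. The dissolution of a locale is due to Isbell \cite{Isbell}, and Chen \cite{ChenLoc} has developed its iterates as a Borel hierarchy, with a boundedness theorem. Our lemma \ref{bounded} is a form of Lopez-Escobar's undefinability of well-orderings \cite{LE}. Its use in \ref{kernel} to produce an equivalence relation follows Burgess \cite{Burgess}, and \ref{scott} is a Scott analysis. The closest results in logic are those of Harrison-Trainor, Miller and Montalb\'an \cite{HMM} and of Chen \cite{ChenSCC}, who show that a given Borel functor comes from an interpretation. Here the functor has to be constructed from its kernel. For section \ref{sec:compact}, the case of a hyperconnected separated topos with a point is due to Moerdijk and Vermeulen \cite{MV}, and finite invariant subsets were used as substitutes for orbits in \cite{HenryFin}.

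\bigskip

We work in ZFC, and all toposes are Grothendieck toposes over $\Set$. This covers the relative situation over any such topos $\Ecal$, since $I_{\Tcal/\Ecal}$ is a subgroup of $I_\Tcal$. We make no claim over a general elementary base. A \emph{localic subgroup} is a sublocale which is a subgroup. Standard facts about toposes can be found in \cite{Elephant}.

\section{Points and Borel objects}\label{sec:borel}

This section sets up the language. Its only substantial result is the boundedness lemma \ref{bounded}, on which both halves of the correspondence rest.

\para\label{points} Fix a topos $\Tcal$ and a small generating full subcategory $\Ccal$ closed under finite limits. We enlarge $\Ccal$ whenever we want given objects to belong to it. The topos $\Tcal$ classifies the geometric theory of left exact cover-preserving functors on $\Ccal$, which has a sort for each object and a function symbol for each arrow.

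By a \emph{point} of $\Tcal$ we always mean a model $M$ of this theory \emph{in some forcing extension of the universe}. In other words, we allow all morphisms to $\Tcal$ from toposes of sheaves on complete Boolean algebras. We write $X(M)$ for the stalk at $M$ of an object $X$, and we put
\[ A=\coprod_{c\in\Ccal}c .\]
So $A(M)$ is the underlying set of $M$. As $\Ccal$ has products, a finite tuple of elements of $A(M)$ is coded by a single element.

By Barr's theorem, every topos receives a surjection from the sheaves on a complete Boolean algebra. Therefore inclusions of subobjects and equalities of arrows can be checked on points, and a morphism factors through a subtopos as soon as all its points do. In particular a subtopos is determined by its points.

Formulas of the infinitary logic $\Linf$ are taken in the ground model and have finitely many free variables. Their truth in $M$ is not affected by further forcing. We may therefore assume that $M$, and any other given set, is countable. We signal this by the words \emph{after collapsing}.

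\para\label{kerdef} The topos $I_\Tcal$ is localic over $\Tcal$ and classifies a model together with an automorphism $\sigma$ (\cite[2.2, 2.3]{Henry}). Its points are the pairs $(M,g)$ with $g\in\Aut(M)$. A sublocale $H$ of $I_\Tcal$ determines subsets $H(M)\subset\Aut(M)$, and by \ref{points} it is a subgroup exactly when they all are.

For an object $X$, let $(\ker X)(M)$ be the group of automorphisms of $M$ that act trivially on $X(M)$. \emph{The relative isotropy groups are exactly the kernels of objects.} Indeed, $\ker X$ is the relative isotropy group of the morphism to the object classifier defined by $X$. Conversely, for $f:\Tcal\to\Ecal$ one has $I_{\Tcal/\Ecal}=\ker f^*B$, where $B$ is the sum of a set of generators of $\Ecal$.

\para \begin{stmt}{Definition}
The dissolutions $D^\alpha\Tcal$, for $\alpha$ an ordinal, are the classifying toposes of the following theories. For $\alpha=0$ take the theory of \ref{points}. To pass from $\alpha$ to $\alpha+1$, add for each subobject $U$ in $D^\alpha\Tcal$ of a sort $c$ a relation symbol on $c$, with axioms saying that it is a complement of $U$. At a limit ordinal take the union.
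\end{stmt}

No sort is added, so $D^\alpha\Tcal\to\Tcal$ is localic. Being complemented is a local property. Hence $D^1\Tcal$ is the universal topos over $\Tcal$ in which all the monomorphisms of $\Tcal$ become complemented. It follows that the construction does not depend on $\Ccal$, and that $D^\beta D^\alpha\Tcal=D^{\alpha+\beta}\Tcal$.

\para\label{diss} \begin{stmt}{Proposition}
\begin{enumerate}
\item The toposes $D^\alpha\Tcal$ and $\Tcal$ have the same points, with the same isomorphisms, and $I_{D^\alpha\Tcal}$ is the pullback of $I_\Tcal$.
\item The subobjects of a sort $c$ in the various $D^\alpha\Tcal$ define exactly the same families of subsets of the $c(M)$ as the formulas of $\Linf$.
\end{enumerate}
\end{stmt}

\begin{pf}
In a Boolean topos complements exist. In any topos they are unique and are preserved by isomorphisms. The first claim follows by induction on $\alpha$.

A subobject of a sort in a classifying topos is given by a geometric formula, and each added symbol is the negation of such a formula. So all these subobjects are definable in $\Linf$. Conversely, each stage is closed under the geometric operations, a subobject at stage $\alpha$ has a complement at stage $\alpha+1$, and any set of subobjects lives at a single stage. One concludes by induction on the formula.
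\end{pf}

\para \begin{stmt}{Definition}
A Borel object of $\Tcal$ is an object of some $D^\alpha\Tcal$, identified with its inverse images at later stages. Borel subobjects and Borel relations are defined in the same way.
\end{stmt}

A Borel object has a stalk at each point of $\Tcal$, and hence a kernel. Sums, finite products and quotients of Borel objects exist and are computed on stalks. By \ref{diss}, applied to the dissolutions, any formula of $\Linf$ built from Borel objects and relations defines a Borel subobject. Since $D^\alpha\Tcal\to\Tcal$ is localic, every Borel object is the quotient of a sum of $\Linf$-definable sets by a definable equivalence relation.

\para\label{closed} \begin{stmt}{Definition}
A closed Borel subgroup $H$ of $I_\Tcal$ is given by a sentence $\eta$ of $\Linf$ in the signature of $I_\Tcal$ such that, for every point $M$, the set
\[ H(M)=\{g\in\Aut(M) : (M,g)\models\eta\} \]
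is a subgroup, closed for the topology of pointwise convergence. Two sentences defining the same sets are identified.
\end{stmt}

The kernel of a Borel object is clearly an example.

\smallskip\noindent
\begin{stmt}{Proposition}
Every localic subgroup of $I_\Tcal$ is a closed Borel subgroup.
\end{stmt}

\begin{pf}
A subtopos $H$ of $I_\Tcal$ is defined by a set of geometric sequents. Let $\eta$ be their conjunction. If $g$ lies in the closure of $H(M)$, it still does after collapsing $M$ and $\eta$. The group $\Aut(M)$ is then Polish, and each of the countably many instances of the sequents defines the union of a closed set and an open set. So $H(M)$ is a $G_\delta$ subgroup, hence is closed (\cite[9.6]{Kechris}), and $(M,g)\models\eta$.
\end{pf}

\para\label{bounded} Let $\Xcal$ be a topos and $W$ an object of $\Xcal$. Let $\Phi(w,S)$ be a formula of $\Linf$ in which an extra predicate $S$ on $W$ occurs only positively. We write $\Phi(S)=\{w:\Phi(w,S)\}$, and define decreasing Borel subobjects of $W$ by
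\[ S^0=W,\qquad S^{\alpha+1}=\Phi(S^\alpha),\qquad S^\lambda=\bigcap_{\alpha<\lambda}S^\alpha \quad(\lambda\text{ a limit}). \]
At each point the sequence is eventually constant. Its final value $S^\infty$ is the largest subset $S$ with $S\subset\Phi(S)$, and it is not affected by further forcing. The stage at which it is reached need not be bounded as the point varies.

\smallskip\noindent
\begin{stmt}{Lemma}
Let $\theta(S)$ be a sentence of $\Linf$ in which $S$ occurs only positively. If no point of $\Xcal$ satisfies $\theta(S^\infty)$, then for all large enough $\alpha$ no point satisfies $\theta(S^\alpha)$.
\end{stmt}

\begin{pf}
By positivity it is enough to find one such $\alpha$. Suppose there is none. Go to a forcing extension $V'$ in which $\Phi$, $\theta$ and the theory of $\Xcal$ are countable. In $V'$, consider the countable linear orders $J$, with a greatest element $t$, for which there exist a countable point $M$ and subsets $S_j\subset W(M)$, $j\in J$, such that
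\[ S_j\subset\Phi(S_i)\ \text{ whenever } i<j, \qquad\text{and}\qquad M\models\theta(S_t). \]
The codes of these orders form an analytic set $\Lambda$.

Let $\alpha$ be a countable ordinal of $V'$. By assumption some forcing of the ground model adds a point satisfying $\theta(S^\alpha)$. Force with it over $V'$, and collapse that point. The sets $S_j=S^j$ show that the order $\alpha+1$ belongs to $\Lambda$ in this extension. By the absoluteness of $\Sigma^1_1$ statements, it does so in $V'$.

An analytic set of well-orders is bounded below $\omega_1$ (\cite[31.2]{Kechris}). Hence $\Lambda$ contains an order with an infinite sequence $t=j_0>j_1>\cdots$. For corresponding $M$ and $S_j$, put $S=\bigcup_n S_{j_n}$. Then $S_{j_n}\subset\Phi(S_{j_{n+1}})\subset\Phi(S)$ for each $n$, so $S\subset S^\infty$. As $S_t\subset S$, the point $M$ satisfies $\theta(S^\infty)$, a contradiction.
\end{pf}

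\section{The Galois correspondence}\label{sec:galois}

The connected atomic quotients of a topos are its full subcategories closed under sums, subobjects and power objects, which Freyd \cite{Freyd} calls exponential varieties. Power objects are not preserved when passing to a dissolution. However, it still makes sense to say that one Borel object embeds in the power set of another.

\para\label{variety} \begin{stmt}{Definition}
A Borel relation $\epsilon\subset Y\times X$ is extensional if, at every point, the map $x\mapsto\{y : y\mathrel{\epsilon}x\}$ is injective. We write $X\prec Y$ if there is such a relation. A variety is a class $\Vcal$ of Borel objects which is closed under set-indexed sums, and which contains $X$ whenever $X\prec Y$ and $Y\in\Vcal$.
\end{stmt}

A variety contains $1$, since $1\prec 0$. It is closed under subobjects and quotients, whose graphs are extensional. We denote by $\langle Y\rangle$ the smallest variety containing $Y$, and call such varieties \emph{principal}. Explicitly, $X\in\langle Y\rangle$ when there is a well-ordered sequence $(Y_\xi)$, starting at $Y$ and ending at $X$, in which each $Y_\xi$ with $\xi>0$ satisfies $Y_\xi\prec Y'_\xi$ for some sum $Y'_\xi$ of copies of earlier terms. Informally, the elements of $X$ are coded by sets of sets of \dots\ of elements of $Y$.

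For a closed Borel subgroup $H$, let $\Fix(H)$ be the class of Borel objects $X$ with $H\subset\ker X$. It is a variety, because automorphisms preserve Borel relations.

\para\label{main} \begin{stmt}{Theorem}
For every topos $\Tcal$, the map $H\mapsto\Fix(H)$ is an order-reversing bijection from the closed Borel subgroups of $I_\Tcal$ to the principal varieties of Borel objects of $\Tcal$. Its inverse sends $\langle Y\rangle$ to $\ker Y$.
\end{stmt}

We have to show that every $H$ is of the form $\ker Y$, and that $\Fix(\ker Y)=\langle Y\rangle$. These are propositions \ref{kernel} and \ref{scott}. They imply the theorem, since $\ker Y$ is the intersection of the kernels of the members of $\langle Y\rangle$.

\para\label{orbit} Let $H$ be a closed Borel subgroup, defined by a sentence $\eta$. We first express its orbit relation as a greatest fixed point.

By \ref{diss}, applied to the topos $I_\Tcal$, the sentence $\eta$ defines an open subtopos $L$ of some $D^\beta I_\Tcal$. The morphism $L\to\Tcal$ is localic, and the points of $L$ over $M$ are the elements of $H(M)$. Let $W\in\Tcal$ be the frame of $L$, and let $Z$ be the power object of $W$. We use the symbols $\le$, $\wedge$, $\in$ and $\bigvee:Z\to W$ also for their stalks. A locale classifies the completely prime filters of its frame (\cite{JT}). So the elements of $H(M)$ correspond to the filters $\xi\subset W(M)$ such that
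\[ z\in Z(M),\ \textstyle\bigvee z\in\xi \quad\Longrightarrow\quad w\in\xi \text{ for some } w\in z. \tag{$*$}\]
The formula $\sigma x=y$ defines a subobject of $A\times A$ in $L$, that is, a map $[-,-]:A\times A\to W$ in $\Tcal$. The filter of $h\in H(M)$ contains $[x,y]$ if and only if $hx=y$.

We apply the construction of \ref{bounded} to the formula
\[ \Phi(w,S):\qquad \forall z\in Z\ \bigl(w\le\textstyle\bigvee z\ \Rightarrow\ \exists w'\in z\ \ w\wedge w'\in S\bigr), \]
and we write $R^\alpha(x,y)$ for $[x,y]\in S^\alpha$, including for $\alpha=\infty$.

\smallskip\noindent
\begin{stmt}{Lemma}
After collapsing, $R^\infty(x,y)$ holds if and only if $hx=y$ for some $h\in H(M)$.
\end{stmt}

\begin{pf}
Let $S$ be the union of the filters satisfying $(*)$. We show that $S=S^\infty$. Condition $(*)$ gives $S\subset\Phi(S)$, so $S\subset S^\infty$.

Conversely, let $w_0\in S^\infty$. Enumerate $Z(M)$ as $z_0,z_1,\dots$, with each element repeated infinitely often. If $w_n\le\bigvee z_n$, choose $w'\in z_n$ such that $w_{n+1}=w_n\wedge w'$ lies in $S^\infty$. Otherwise put $w_{n+1}=w_n$. The filter generated by the $w_n$ satisfies $(*)$ and contains $w_0$.
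\end{pf}

Since $R^\infty$ is not affected by collapsing, at every point it is an equivalence relation containing the orbit relation of $H(M)$.

\para\label{kernel} \begin{stmt}{Proposition}
Every closed Borel subgroup $H$ is the kernel of a Borel object.
\end{stmt}

\begin{pf}
We first apply lemma \ref{bounded} in the topos $I_\Tcal$, to the sentence
\[ \neg\eta\ \wedge\ \forall x\in A\ \ [x,\sigma x]\in S. \]
Suppose that a point $(M,g)$ satisfies it for $S=S^\infty$. After collapsing, lemma \ref{orbit} shows that $g$ agrees on each finite tuple with some element of $H(M)$. As $H(M)$ is closed, it contains $g$, which contradicts $\neg\eta$. So there is no such point, and we obtain an ordinal $\alpha_0$ such that, for all $(M,g)$,
\begin{equation}\label{eq:detect}
 R^{\alpha_0}(x,gx)\text{ for all }x\in A(M)\quad\Longrightarrow\quad g\in H(M).
\end{equation}

Given $\alpha_n$, we next apply lemma \ref{bounded} in $\Tcal$, to the sentence
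\[ \exists x,y,z\in A\ \bigl([x,z]\in S\ \wedge\ [y,z]\in S\ \wedge\ \neg R^{\alpha_n}(x,y)\bigr). \]
It has no model for $S=S^\infty$, because $R^\infty$ is an equivalence relation contained in $R^{\alpha_n}$. We obtain $\alpha_{n+1}>\alpha_n$ such that, at every point,
\begin{equation}\label{eq:euclid}
 R^{\alpha_{n+1}}(x,z)\ \wedge\ R^{\alpha_{n+1}}(y,z)\quad\Longrightarrow\quad R^{\alpha_n}(x,y).
\end{equation}

Let $R=\bigcap_n R^{\alpha_n}$. This Borel relation contains $R^\infty$, so it is reflexive. By (\ref{eq:euclid}) it is then symmetric and transitive. Put $Y=A/R$. Since $R$ contains the orbit relation, $H\subset\ker Y$. Since $R\subset R^{\alpha_0}$, (\ref{eq:detect}) gives $\ker Y\subset H$.
\end{pf}

\para\label{scott} \begin{stmt}{Proposition}
For every Borel object $Y$ one has $\Fix(\ker Y)=\langle Y\rangle$.
\end{stmt}

\begin{pf}
The left side is a variety containing $Y$, so it contains $\langle Y\rangle$. Conversely, let $\ker Y\subset\ker X$. Replacing $\Tcal$ by a dissolution, we may assume that $X$ and $Y$ belong to $\Ccal$.

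Let $F_n$ be the set of the conditions on $\bar a\in A^n$ of the forms ``$a_i$ has sort $c$'' and ``$u(a_i)=a_j$'', for $c$ an object and $u$ an arrow of $\Ccal$. Take $W=\coprod_n A^n\times A^n$, and let $\Phi((\bar a,\bar b),S)$ say that:
\begin{itemize}
\item $\bar a$ and $\bar b$ satisfy the same conditions in $F_n$;
\item $a_i=b_i$ whenever $a_i$ has sort $Y$;
\item for every $a'$ there is $b'$, and for every $b'$ there is $a'$, such that $(\bar aa',\bar bb')\in S$.
\end{itemize}
By induction each $S^\alpha$ is an equivalence relation on each $A^n$. Let $Q^n_\alpha$ be the quotient.

We claim that all the $Q^n_\alpha$ lie in $\langle Y\rangle$. First, $Q^n_0=1$. An element of $Q^n_{\alpha+1}$ is determined by the conditions of $F_n$ that it satisfies, by its entries of sort $Y$ with their positions, and by the set of classes in $Q^{n+1}_\alpha$ of its extensions. An element of $Q^n_\lambda$, for $\lambda$ a limit, is determined by its earlier classes. Thus
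\[ Q^n_{\alpha+1}\ \prec\ \coprod_{F_n}1\ \sqcup\ \coprod_{i=1}^n Y\ \sqcup\ Q^{n+1}_\alpha, \qquad Q^n_\lambda\ \prec\ \coprod_{\alpha<\lambda}Q^n_\alpha, \]
and the claim follows by induction.

Suppose that $x,x'\in X(M)$ and $(x,x')\in S^\infty$. After collapsing, the back-and-forth construction gives an automorphism of $M$ which fixes $Y(M)$ pointwise and sends $x$ to $x'$. It belongs to $\ker X$, so $x=x'$. Lemma \ref{bounded}, applied to the sentence
\[ \exists x,x'\in X\ \bigl(x\ne x'\ \wedge\ (x,x')\in S\bigr), \]
therefore gives an $\alpha$ for which $X\to Q^1_\alpha$ is injective at every point. Hence $X\in\langle Y\rangle$.
\end{pf}

This completes the proof of theorem \ref{main}. We turn to its consequences.

\para\label{allsubgroups} \begin{stmt}{Corollary}
For every topos $\Tcal$ there is an ordinal $\alpha$ with the following property. A sublocale of $I_\Tcal$ is a subgroup if and only if its pullback to $D^\alpha\Tcal$ is a relative isotropy group. Distinct subgroups give distinct isotropy quotients of $D^\alpha\Tcal$.
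\end{stmt}

\begin{pf}
The localic subgroups $H$ form a set. By \ref{closed} and \ref{kernel} each is the kernel of a Borel object $Y_H$. Choose $\alpha$ such that all the $Y_H$ lie in $D^\alpha\Tcal$. The pullback of $H$ and the kernel of $Y_H$ are subtoposes of $I_{D^\alpha\Tcal}$ with the same points, so they are equal. Thus the pullback of $H$ is a relative isotropy group, and it is the intersection of the kernels of the objects of its isotropy quotient. Finally, $H$ and its pullback have the same points, so the pullback determines $H$, and is a subgroup only if $H$ is.
\end{pf}

\para\label{aniso} \begin{stmt}{Corollary}
Let $f:\Tcal\to\Ecal$ be a morphism, let $K=I_{\Tcal/\Ecal}$, and let $B$ be the sum of a set of generators of $\Ecal$.
\begin{enumerate}
\item The morphism $f$ is completely anisotropic if and only if every object of $\Tcal$ lies in $\langle f^*B\rangle$.
\item For some $\alpha$, the morphism $D^\alpha\Tcal\to\Tcal_K$ factors through a topos which is completely anisotropic over $\Ecal$.
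\end{enumerate}
\end{stmt}

\begin{pf}
We have $K=\ker f^*B$, so the first claim follows from \ref{scott}.

For the second, let $X$ be the sum of a set of generators of $\Tcal_K$. By \ref{scott} there is a sequence $(Y_\xi)$ from $f^*B$ to $X$ as in \ref{variety}. Choose $\alpha$ such that $D^\alpha\Tcal$ contains its terms, its extensional relations $\epsilon$ and their complements $\bar\epsilon$. The subquotients of sums of finite products of the $Y_\xi$ form a hyperconnected quotient $\Fcal$ of $D^\alpha\Tcal$. It contains the inverse images of the objects of $\Tcal_K$, which gives the factorization.

Extensionality is expressed by the geometric axiom
\[ x=x'\ \vee\ \exists y\,\bigl((y\mathrel{\epsilon}x\wedge y\mathrel{\bar\epsilon}x')\vee(y\mathrel{\bar\epsilon}x\wedge y\mathrel{\epsilon}x')\bigr). \]
This holds in $D^\alpha\Tcal$, hence in $\Fcal$. So if an automorphism of a point of $\Fcal$ is trivial on $Y_0=f^*B$, then by induction it is trivial on every $Y_\xi$, and it is the identity.
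\end{pf}

\para\label{countable} \begin{stmt}{Corollary}
Let $\varphi$ be a sentence of $L_{\omega_1\omega}$ in a countable relational language. Let $H$ be a set of pairs $(M,g)$, where $M$ is a model of $\varphi$ on $\mathbb N$ and $g\in\Aut(M)$. The following are equivalent.
\begin{enumerate}
\item $H$ is Borel and invariant under isomorphisms, and each $H(M)$ is a closed subgroup.
\item There are formulas $E_n$ of $L_{\omega_1\omega}$, defining equivalence relations on $M^n$, such that each $H(M)$ is the group of automorphisms that fix every class of every $E_n$.
\end{enumerate}
\end{stmt}

\begin{pf}
The second condition clearly implies the first. Assume the first. By Lopez-Escobar's theorem (\cite[16.8]{Kechris}), $H$ is defined by a sentence $\eta$. The assertion that its fibres are closed subgroups is $\Pi^1_1$. It therefore holds in all forcing extensions, and by collapsing it holds there for all infinite models of $\varphi$.

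Adding relation symbols for the subformulas of $\varphi$, we obtain a geometric theory whose points are these models. By \ref{kernel}, $H$ is the kernel of a quotient of a sum of definable sets $U_i\subset M^{n_i}$. Extend the induced equivalence relation on $U_i$ to $M^{n_i}$ by making the complement one class. Let $E_n$ be the intersection of these relations over the $i$ with $n_i=n$. The $E_n$ are formulas of $\Linf$, so the second condition holds in an extension where they are countable. That condition is $\Sigma^1_2$, so it holds by Shoenfield's absoluteness theorem.
\end{pf}

\para When $H$ is a locally positive localic subgroup, no dissolution is needed. Take $L=H$ in \ref{orbit}. Images along open maps commute with pullback, so the subobject of positive elements of $W$ has stalks $S^\infty$. Then $R^\infty$ is a subobject of $A\times A$ in $\Tcal$, and $H=\ker(A/R^\infty)$. Together with \cite[4.4, 4.10]{Henry}, this gives a bijection between locally positive subgroups and connected atomic quotients.

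Theorem \ref{main} cannot be reduced to this case. For example, the isotropy group of the classifying topos of graphs is not locally positive on any dissolution, because isomorphism of connected graphs is not definable in $\Linf$.

\section{Compact isotropy}\label{sec:compact}

A localic group in $\Tcal$ is \emph{compact} if its morphism to $\Tcal$ is proper, and a morphism is \emph{separated} if its diagonal is proper (\cite{MV}). In this section we show that compact subgroups behave as well as locally positive ones.

\para\label{compact} \begin{stmt}{Theorem}
The map $K\mapsto(p:\Tcal\to\Tcal_K)$ is a bijection between the compact subgroups of $I_\Tcal$ and the hyperconnected separated morphisms out of $\Tcal$, up to equivalence. Its inverse is the relative isotropy group. Moreover, the comparison map from $I_\Tcal$ to the pullback $p^\sharp I_{\Tcal_K}$ is a proper surjection with kernel $K$.
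\end{stmt}

The proof occupies \ref{finite} to \ref{converse}. We use two standard facts. First, proper maps are stable under pullback and satisfy the Beck--Chevalley condition (\cite[C3.2.6]{Elephant}). So if $q:L\to\Xcal$ is a compact locale in $\Xcal$ and $U\subset q^*X$, then the stalk of $\forall_qU\subset X$ consists of the $x$ for which $U_x$ is the whole fibre of $L$. Second, after collapsing this fibre is a countably presented locale, hence is spatial (\cite{Heckmann}). The condition can then be tested on its points.

\para\label{finite} Let $K$ be a compact subgroup. After collapsing, $K(M)$ is a compact group, so its orbits on the stalks are finite.

Let $\Fin(X)$ be the object of Kuratowski finite subsets of $X$. Its formation commutes with inverse images. By the facts above there is a subobject $O(X)\subset\Fin(X)$ whose stalk, after collapsing, is the set of finite $K(M)$-invariant subsets of $X(M)$. It belongs to $\Tcal_K$. Thus $O$ is a functor from $\Tcal$ to the join-semilattices of $\Tcal_K$. We assume that $\Ccal$ contains a set of generators of $\Tcal_K$.

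\smallskip\noindent
\begin{stmt}{Lemma}
One has $K=I_{\Tcal/\Tcal_K}$. If $M,N$ are points of $\Tcal$, then after collapsing every isomorphism $\phi:pM\to pN$ lifts to an isomorphism $M\to N$.
\end{stmt}

\begin{pf}
An automorphism of $M$ which is trivial on all the $O(c)$ preserves each orbit of $K(M)$. So it lies in the closure of $K(M)$, which is $K(M)$. This proves the first claim.

The isomorphism $\phi$ gives isomorphisms of semilattices $O(c)(M)\to O(c)(N)$, natural in $c$. They preserve orbits, which are the minimal non-empty elements. For $x\in c(M)$ let $F_x=\phi(K(M)x)$. This is a finite non-empty subset of $c(N)$, and $u(F_x)=F_{ux}$ for every arrow $u$ of $\Ccal$ out of $c$. The category of elements of $M$ is cofiltered, so the limit of the $F_x$ is non-empty. An element of it is a natural transformation $h:M\to N$ with $hx\in F_x$ for all $x$. If $c\in\Tcal_K$, the singleton map $c\to O(c)$ is an arrow of $\Tcal_K$, so $F_x=\{\phi x\}$. Hence $h$ lifts $\phi$.

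Suppose that $hx=hx'$. The orbit $F_{(x,x')}$ meets the diagonal of $c\times c$, so it lies in the image of $O(c)\to O(c\times c)$. Applying $\phi^{-1}$, so does the orbit of $(x,x')$, and $x=x'$. Thus $h$ is injective, and $|K(M)x|\le|F_x|$. The same argument for $\phi^{-1}$ gives the opposite inequality. So $h$ maps each orbit onto the corresponding orbit, and is bijective.
\end{pf}

\para\label{proper} \begin{stmt}{Lemma}
The diagonal $\Delta:\Tcal\to\Xcal=\Tcal\times_{\Tcal_K}\Tcal$ is a proper surjection.
\end{stmt}

\begin{pf}
The topos $\Xcal$ classifies the triples $(M,N,\phi)$, and $\Delta$ is the locale in $\Xcal$ of the isomorphisms $h$ lifting $\phi$. It is surjective by \ref{finite}. It has a basis of opens $[hx=y]$, indexed by $P=\coprod_c\pi_1^*c\times\pi_2^*c$.

To prove that it is compact, let $X\in\Xcal$ and let $U\subset X\times P$ be a family of covers $U_t$, $t\in X$, by basic opens. We must show internally that each $U_t$ has a finite subcover. Let $X'\subset X$ be defined by the following geometric condition on $t$:
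\begin{quote}
there are $c\in\Ccal$, $F\in\pi_1^*O(c)$, $x\in F$, an enumeration $\phi(F)=\{y_1,\dots,y_m\}$, and arrows $u_1,\dots,u_m$ of $\Ccal$ out of $c$, such that $(u_jx,u_jy_j)\in U_t$ for all $j$.
\end{quote}
Any lift $h$ of $\phi$, in any topos, sends $x$ into $h(F)=\phi(F)$. So under this condition the $m$ opens $[h(u_jx)=u_jy_j]$ form a finite subcover. It remains to check on points that $X'=X$.

After collapsing, the lifts of $\phi$ form a compact space $h_0K(M)$. It is covered by finitely many opens $[hx_i=y'_i]$ belonging to $U_t$. Let $x$ be the tuple of the $x_i$, and let $F=K(M)x$. Every element $y_j$ of $\phi(F)=h_0(F)$ is of the form $hx$ for a lift $h$. Hence for some $i$ its $i$-th component is $y'_i$, and we take for $u_j$ the $i$-th projection. Thus $t\in X'$.
\end{pf}

So $p$, which is hyperconnected by \cite[3.1]{Henry}, is separated. The comparison map is a pullback of $\Delta$ with kernel $I_{\Tcal/\Tcal_K}=K$ (\cite[2.11, 2.12]{Henry}). It is therefore a proper surjection. Only the converse remains.

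\para\label{converse} \begin{stmt}{Lemma}
If $f:\Tcal\to\Ecal$ is hyperconnected and separated, then $K=I_{\Tcal/\Ecal}$ is compact and $\Ecal\simeq\Tcal_K$.
\end{stmt}

\begin{pf}
The group $K$ is a pullback of the proper map $\Delta:\Tcal\to\Tcal\times_\Ecal\Tcal$, so it is compact. The projection $\pi_1$ is hyperconnected, so the subterminal object $\forall_\Delta0$ is of the form $\pi_1^*U$. Then $U=\Delta^*\forall_\Delta0=0$. Hence no fibre of $\Delta$ is empty: after collapsing, every $\phi:fM\to fN$ has a lift $h:M\to N$.

Let $X\in\Tcal_K$. Two lifts of $\phi$ differ by an element of $K(M)$, so they induce the same bijection $X(M)\to X(N)$. The graph of this bijection is the stalk of the subobject $\forall_\Delta[hx=y]$ of $\pi_1^*X\times\pi_2^*X$. We thus have an isomorphism $\pi_1^*X\simeq\pi_2^*X$. It is a descent datum, as one checks on points by composing lifts. Since $f$ is an open surjection, it is of effective descent (\cite{JT}), and $X$ comes from $\Ecal$. The inclusion of $\Ecal$ in $\Tcal_K$ is clear.
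\end{pf}

\para \begin{stmt}{Corollary}
A morphism $f:\Tcal\to\Ecal$ has compact relative isotropy group $K$ if and only if it is the composite of a hyperconnected separated morphism followed by a completely anisotropic morphism. This factorization is then unique, given by $\Tcal\to\Tcal_K\to\Ecal$, and is preserved by every base change $\Ecal'\to\Ecal$.
\end{stmt}

\begin{pf}
Suppose that $K$ is compact, and let $\phi$ be an automorphism of a point of $\Tcal_K$ which is trivial over $\Ecal$. Hyperconnected morphisms are stably surjective, so in a further extension this point is of the form $pM$. By \ref{finite}, $\phi$ lifts to an automorphism $h$ of $M$. As $h$ is trivial over $\Ecal$, it lies in $K(M)$, and $\phi=1$. Thus $\Tcal_K\to\Ecal$ is completely anisotropic.

Conversely, if $\Tcal\to\Fcal\to\Ecal$ is a factorization as in the statement, then $I_{\Tcal/\Fcal}=K$. By \ref{converse}, $K$ is compact and $\Fcal\simeq\Tcal_K$. The last claim holds because both classes of morphisms are stable under pullback.
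\end{pf}

\section{The need for dissolution}\label{sec:examples}

We finish with two examples, which show that corollary \ref{allsubgroups} cannot be improved in the two obvious ways.

\para \begin{stmt}{Proposition}
There is a topos $\Tcal$ of functors on a finite category, and an automorphism of the localic group $I_\Tcal$ in $\Tcal$, which sends a relative isotropy group to a clopen subgroup that is not a relative isotropy group.
\end{stmt}

\begin{pf}
Let $G=(\mathbb Z/2)^2$, written multiplicatively, and let $\chi:G\to\{\pm1\}$ be a surjective homomorphism. Let $\Dcal$ be the category with two objects $a,b$, generated by a group $\{\pm1\}$ of automorphisms of $a$, a group $G$ of automorphisms of $b$, and arrows $s:a\to b$ and $r:b\to a$, subject to
\[ rgs=\chi(g)\qquad(g\in G). \]
These relations give a confluent rewriting system. So each arrow is uniquely of one of the forms
\[ e,\quad g,\quad gse,\quad erg,\quad gserg' \qquad (e=\pm1,\ g,g'\in G). \]
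Every idempotent other than an identity splits through $a$. Put $\Tcal=[\Dcal,\Set]$.

Let $\Dcal^\circ$ be the category of objects of $\Dcal$ equipped with an automorphism. For a finite category with split idempotents, the functor topos is coherent and its category of points is the category itself. So the canonical morphism $[\Dcal^\circ,\Set]\to I_\Tcal$ is a coherent morphism of coherent toposes inducing an equivalence on the categories of $\Set$-valued points. By conceptual completeness (\cite[7.1.8]{MR}) it is an equivalence.

If $u$ is not invertible and $k'u=uk$ for automorphisms $k,k'$, the normal forms show that $k$ and $k'$ are identities. Hence $\Dcal^\circ$ has five components: a copy of $\Dcal$, the object $(a,-1)$, and the three objects $(b,g)$ with $g\ne1$. Each of the last three has $G$ as its monoid of endomorphisms. An automorphism of $G$ permutes these three components, and so defines an automorphism of $I_\Tcal$ over $\Tcal$. It respects multiplication on points, so it is an automorphism of the localic group.

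For $g\neq1$, let $H_g$ be the clopen subgroup made of $\Dcal$ and the component of $(b,g)$. The three $H_g$ are permuted transitively. If $\chi(g)=1$, then $H_g$ is the relative isotropy group of the morphism induced by the functor $\Dcal\to\{\pm1\}$ which is $\chi$ on $G$, is the identity on $\{\pm1\}$, and sends $r$ and $s$ to $1$. If $\chi(g)=-1$ and $H_g$ acts trivially on $X$, then
\[ X(-1)=X(r)X(g)X(s)=X(rs)=\mathrm{id}. \]
So $\ker X$ contains $(a,-1)$, and $H_g$ is not the kernel of any object.
\end{pf}

\para \begin{stmt}{Proposition}
For every ordinal $\alpha$ there is a coherent topos $\Tcal$ with compact isotropy group, and a localic subgroup $H\subset I_\Tcal$, such that the pullback of $H$ to $D^\alpha\Tcal$ is not a relative isotropy group.
\end{stmt}

\begin{pf}
Let $C$ be the Cantor space and let $C_\beta$ be its dissolutions, which are locales. For $\gamma$ an infinite ordinal, the conditions ``$y$ codes a well-order of type $\gamma$'' define pairwise disjoint Borel subsets of $C$, each of which has a point. So the Borel subsets form a proper class, as in the theorem of Gaifman and Hales (see \cite{ChenLoc}). Choose one, $P$, which is not open in $C_{\alpha+1}$. Choose a successor ordinal $\beta$ such that $P$ is clopen in $C_\beta$.

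Let $J$ be the set of clopens of $C_\beta$, with top element $\top$, and let $G$ be the profinite group $(\mathbb Z/2)^J$. The clopens form a basis of $C_\beta$, so their characteristic functions define an embedding $j:C_\beta\to G$. Let $BG$ be the topos of continuous $G$-sets, and put $\Tcal=\Sh(C)\times BG$. Since $G$ is abelian, $I_\Tcal$ is the constant localic group $G$, and its sublocales are those of $C\times G$. Let $H$ be the union of $C\times\{0\}$ and of $C_\beta$, embedded in $C\times G$ by means of $j$. Over a point $y$ of $C$ one has $H(y)=\{0,j(y)\}$, so $H$ is a subgroup.

For $N$ an open subgroup of $G$, the subobjects of the generator $G/N$ correspond to the opens of $C$. It follows by induction that $D^\alpha\Tcal=\Sh(C_\alpha)\times BG$. Suppose that $H=\ker X$ for an object $X$ of this topos. Let $Q$ be the compact set $\{g\in G: g_\top=1,\ g_P=0\}$. A point $y$ lies in $P$ if and only if $H(y)\cap Q=\emptyset$. By compactness, this holds if and only if some finite tuple in $X(y)$ is moved by every element of $Q$.

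Such a tuple is the germ of a section $x$ of some $X^n$ over an open $U$ of $C_\alpha$, fixed by an open subgroup $N$. The set of $y\in U$ at which $x$ is moved by every element of $Q$ is a finite intersection of closed subsets of $U$, one for each coset of $N$ meeting $Q$. It is therefore open in $C_{\alpha+1}$. The set $P$ is the union of these opens, contrary to its choice.
\end{pf}

\begin{thebibliography}{99}

\bibitem{Burgess} J.~P.~Burgess. A reflection phenomenon in descriptive set theory. \emph{Fund. Math.} 104 (1979), 127--139.

\bibitem{ChenSCC} R.~Chen. Borel functors, interpretations, and strong conceptual completeness for $\mathcal L_{\omega_1\omega}$. arXiv:1710.02246.

\bibitem{ChenLoc} R.~Chen. Borel and analytic sets in locales. arXiv:2011.00437.

\bibitem{Freyd} P.~Freyd. All topoi are localic, or why permutation models prevail. \emph{J. Pure Appl. Algebra} 46 (1987), 49--58.

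\bibitem{FHS} J.~Funk, P.~Hofstra and B.~Steinberg. Isotropy and crossed toposes. \emph{Theory Appl. Categ.} 26 (2012), 660--709.

\bibitem{HMM} M.~Harrison-Trainor, R.~Miller and A.~Montalb\'an. Borel functors and infinitary interpretations. arXiv:1606.07489.

\bibitem{Heckmann} R.~Heckmann. Spatiality of countably presentable locales (proved with the Baire category theorem). \emph{Math. Structures Comput. Sci.} 25 (2015), 1607--1625.

\bibitem{HenryFin} S.~Henry. On toposes generated by cardinal finite objects. arXiv:1505.04987.

\bibitem{Henry} S.~Henry. The localic isotropy group of a topos. \emph{Theory Appl. Categ.} 33 (2018), 1318--1345. Paragraph numbers refer to arXiv:1706.04835.

\bibitem{Isbell} J.~R.~Isbell. Atomless parts of spaces. \emph{Math. Scand.} 31 (1972), 5--32.

\bibitem{Elephant} P.~T.~Johnstone. \emph{Sketches of an Elephant: a Topos Theory Compendium}. Oxford University Press, 2002.

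\bibitem{JT} A.~Joyal and M.~Tierney. An extension of the Galois theory of Grothendieck. \emph{Mem. Amer. Math. Soc.} 51 (1984), no.~309.

\bibitem{Kechris} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KM} S.~Keel and S.~Mori. Quotients by groupoids. \emph{Ann. of Math.} 145 (1997), 193--213.

\bibitem{LE} E.~G.~K.~Lopez-Escobar. On defining well-orderings. \emph{Fund. Math.} 59 (1966), 13--21.

\bibitem{MR} M.~Makkai and G.~E.~Reyes. \emph{First Order Categorical Logic}. Lecture Notes in Math. 611, Springer, 1977.

\bibitem{MV} I.~Moerdijk and J.~J.~C.~Vermeulen. Proper maps of toposes. \emph{Mem. Amer. Math. Soc.} 148 (2000), no.~705.

\end{thebibliography}

\end{document}
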